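\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\Dt}{\partial_t}
\newcommand{\db}{\bar\partial}
\newcommand{\Db}{\bar D}
\newcommand{\eb}{\varepsilon}
\newcommand{\x}{\mathtt x}
\newcommand{\y}{\mathbf y}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\Op}{\operatorname{Op}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The pressure at one point is determining]
{The pressure at one point determines the 2D Navier--Stokes dynamics for generic forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

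\begin{document}

\begin{abstract}
We prove that, for a generic external force, the value of the pressure at one prescribed point is a determining functional for the 2D Navier--Stokes equations, both in a smooth bounded domain and on a torus. We also give an explicit open and dense condition on a smooth force under which the vorticity functional can be dropped from the determining system of Ilyin, Kalantarov, Kostianko and Zelik.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

One way to express the finite-dimensional nature of a dissipative PDE is to ask how many scalar quantities must be recorded in order to identify the long-time behaviour of a solution. Functionals $F_1,\dots,F_N$ are called {\it determining} if two solutions approach each other as $t\to\infty$ whenever the values of these functionals on them do. The notion goes back to \cite{FP67,Lad72}, where sufficiently many Fourier modes were shown to be determining for the 2D Navier--Stokes problem
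\begin{equation}\label{0.NS}
\Dt u+(u,\nabla)u+\nabla p=\nu\Delta u+g,\qquad \divv u=0.
\end{equation}

From the point of view of measurements, values at points are the most natural functionals. Finite systems of determining velocity nodes were found in \cite{FT84}. The known bounds for their number grow with the Grashof number \cite{JT} or with the dimension of the attractor \cite{FR}. Very small systems of nodes are known for equations in one space variable, see \cite{KR} and the references there.

The situation changes if arbitrary nonlinear functionals are allowed. Using a version of the Takens delay embedding theorem (see \cite{Tak,SYC,Rob}), Kalantarov, Kostianko and Zelik \cite{KKZ} proved that a semilinear parabolic equation with finitely many equilibria has a single determining functional. It is a generic polynomial of high degree in the state, and it is not known explicitly. They also asked whether determining functionals for \eqref{0.NS} can be taken to depend on the pressure alone.

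A partial answer was given by Ilyin, Kalantarov, Kostianko and Zelik \cite{IKKZ}. For a smooth bounded domain and any $g\in L^2$, they obtained a determining system
\begin{equation}\label{0.old}
\{F_1(p),\dots,F_N(p)\}\cup\{\curl u|_{\x=\x_*}\},\qquad \x_*\in\partial\Omega,
\end{equation}
in which the $F_j$ are generic linear functionals and $N$ is about twice the fractal dimension of the attractor. Three questions were left open there. The first, singled out as the main one, is whether one functional of the pressure suffices when $g$ is generic. The second is whether the vorticity can be removed from \eqref{0.old}. The third concerns periodic boundary conditions, to which the method of \cite{IKKZ} does not apply.

The aim of this paper is to show that, for generic $g$, the whole system \eqref{0.old} can be replaced by
\begin{equation}\label{0.new}
\{p|_{\x=\x_0}\},
\end{equation}
where $\x_0\in\Omega$ is any point chosen in advance and $\Omega$ is a smooth bounded domain or a torus. The precise statement is Theorem \ref{Th.main}. Here ``generic'' means belonging to a dense $G_\delta$ set, in $L^2$, in $H^s$ or in $C^\infty$. For such forces this answers all three questions, with a functional that is explicit, local and linear in $p$. Unlike \eqref{0.old}, the statement cannot hold for every force, see Remark \ref{Rem.gen}. We complement it by Theorem \ref{Th.expl}, which removes the vorticity from \eqref{0.old} under a condition on $g$ that can be checked at one boundary point.

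Since the observable is fixed, we have to perturb the equation. In finite dimensions, embedding theorems of this kind were studied by Aeyels \cite{Ae} and by Navarrete and Viswanath \cite{NV}, who may perturb the whole dynamical system. We can only change the force, which does not depend on the state. We use forces concentrated near $\x_0$ at a very small scale. They affect the large-scale flow much less than they affect $p(t,\x_0)$, and their effect on $p(t,\x_0)$ depends nonlinearly on the flow near $\x_0$. Thus they act as perturbations of the observable, and a volume count in the spirit of \cite{SYC,NV} becomes possible. It then remains to show that these perturbations are rich enough. This turns out to be an algebraic problem, governed by the Miura transform \cite{Mi} of the complex velocity.

The paper is organized as follows. Section \ref{s1} collects the required facts on complete trajectories and determining functionals. In Section \ref{s2} we compute the response of a solution to a concentrated force. The main results are stated and proved in Section \ref{s3}, and their limitations are discussed in Section \ref{s4}.

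\section{Preliminaries I. Complete trajectories and determining functionals}\label{s1}

Let $\Omega$ be either a bounded connected domain in $\R^2$ with smooth boundary, in which case we impose $u|_{\partial\Omega}=0$, or a flat torus, in which case $u$ and $g$ have zero mean. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the smooth divergence free fields with compact support (with zero mean on the torus), and let $\Pi$ be the orthoprojector onto $H$. The gradient part of a force only adds a fixed function to the pressure, so we take $g\in H$. We write $X:=H\cap C^\infty(\bar\Omega)$ for the Fr\'echet space of smooth forces. For $\x=(x,y)$ we put $\nabla^\perp\psi=(\partial_y\psi,-\partial_x\psi)$ and $\curl u=\partial_yu^1-\partial_xu^2$.

The pressure is normalized to have zero mean. Then $p=P(u)$, where
$$
\nabla P(u)=(1-\Pi)\big(\nu\Delta u-(u,\nabla)u\big).
$$
The map $P:V\cap H^2\to H^1$ is a continuous polynomial of degree two, and $\Delta P(u)=-\operatorname{tr}(\nabla u)^2\in L^2$. By interior regularity, for every $\x_0\in\Omega$ the functional
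\begin{equation}\label{1.F}
F_{\x_0}(u):=P(u)(\x_0)
\end{equation}
is also a continuous polynomial on $V\cap H^2$.

Let $S_g(t)$ be the solution semigroup of \eqref{0.NS} in $H$, and let $\K_g$ be the set of solutions that are defined and bounded in $H$ on the whole line. Their values form the global attractor. We call $g$ {\it regular} if it is a regular value of the stationary map $u\mapsto\Pi((u,\nabla)u-\nu\Delta u)$ from $V\cap H^2$ to $H$. The following facts are standard.

\begin{proposition}\label{Prop.st}
{\rm(a)} Let $s\ge0$ be an integer and let $g$ range over a bounded subset of $H\cap H^s$. Then all $u\in\K_g$ extend to a common strip $|\operatorname{Im}t|<\delta$ as uniformly bounded holomorphic functions with values in $H^{s+2}$. In particular, they are uniformly bounded in $C^s(\R\times\bar\Omega)$.

{\rm(b)} If $g_n\to g$ in $H$ and $u_n\in\K_{g_n}$, then a subsequence of $u_n$ converges in $C_{loc}(\R,H^2)$ to an element of $\K_g$. The same is true of the shifts $u(\cdot+t_n)$, $t_n\to\infty$, of any solution with force $g$. If $g_n\to g$ in $X$, the subsequence of $u_n$ converges in $C^\infty_{loc}(\R\times\bar\Omega)$.

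{\rm(c)} If $\|g\|_H$, $\|v\|_{H^2}$, $\|v'\|_{H^2}\le R$ and $v,v'\in V$, then
$$
\|S_g(1)v-S_g(1)v'\|_{H^1}\le C_R\|v-v'\|_H.
$$

{\rm(d)} The stationary map is proper and Fredholm of index zero. Regular forces have finitely many equilibria, and smooth regular forces are dense in $X$.
\end{proposition}

For $s=0$, (a) is the time analyticity theorem, see \cite{CF,T95}. Larger $s$ follow from the Cauchy estimates and the regularity theory for the Stokes problem. Part (b) follows from these bounds, the Arzel\`a theorem and the equation. For (c) see \cite{BV}. Part (d) is due to Foias and Temam \cite{FT77}. Their Sard--Smale argument shows that regular forces are open and dense in each $H\cap H^s$, which gives the density in $X$.

\begin{definition}
A finite system of continuous functionals on $V\cap H^2$ is {\it separating} if any $u_1,u_2\in\K_g$ with $F(u_1(t))=F(u_2(t))$ for all $t\in\R$ and all $F$ in the system coincide. It is {\it asymptotically determining} if, for any two solutions, $F(u_1(t))-F(u_2(t))\to0$ for all $F$ in the system implies $\|u_1(t)-u_2(t)\|_H\to0$ as $t\to\infty$.
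\end{definition}

A separating system is asymptotically determining, see \cite{KKZ}. Indeed, if $\|u_1(t_n)-u_2(t_n)\|_H\ge\eb$ with $t_n\to\infty$, then Proposition \ref{Prop.st}(b) produces two different elements of $\K_g$ that the system does not separate. We next recall the main result of \cite{IKKZ}. It will be used only in Theorem \ref{Th.expl}.

\begin{theorem}[\cite{IKKZ}]\label{Th.old}
Let $\Omega$ be a smooth bounded domain, $g\in H$, $\x_*\in\partial\Omega$, and let $d_0$ be an integer greater than the fractal dimension of the attractor. There are $2d_0$ continuous linear functionals $F_j$ on $H^1(\Omega)$ with the following properties. If $u_1,u_2\in\K_g$ and $F_j(p_1(t))=F_j(p_2(t))$ for all $j$ and $t$, then $p_1\equiv p_2$. If, in addition, $\curl(u_1-u_2)(t,\x_*)=0$ for all $t$, then $u_1=u_2$.
\end{theorem}

We also need a bound for the number of approximate trajectories. It is obtained by the usual covering argument based on the smoothing property, cf. \cite{EMZ}.

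\begin{lemma}\label{Lem.cover}
For every $R$ there is $d=d(R)$ with the following property. Let $\|g\|_H\le R$, $T>0$, and let $\eb>0$ be small. Let $\mathcal U$ be a shift invariant family of smooth solutions $\tilde u(t)$, $t\in\R$, of \eqref{0.NS} with forces $g+e(t)$, where $e$ depends on $\tilde u$ and
$$
\|\tilde u(t)\|_{H^2}\le R,\qquad \|e(t)\|_{L^2}\le\eb.
$$
Then $\mathcal U$ splits into at most $C\eb^{-d}$ classes of diameter at most $C\eb$ in $C([-T,T],H)$, with $C$ independent of $\eb$ and $\mathcal U$. If $g$ is regular and all $\tilde u\in\mathcal U$ are independent of time, one can take $d=0$.
\end{lemma}

\begin{proof}
Put $Z=\{\tilde u(0):\tilde u\in\mathcal U\}$ and $S=S_g(1)$. The energy estimate gives $\|\tilde u(t)-S_g(t)\tilde u(0)\|_H\le C_t\eb$. By shift invariance, every point of $Z$ lies within $C_1\eb$ of $SZ$. By Proposition \ref{Prop.st}(c) and the compactness of $V\subset H$, there is $N_0=N_0(R)$ such that $S$ maps any subset of $Z$ of diameter at most $r$ into a union of $N_0$ sets of diameter at most $r/2$. Hence a cover of $Z$ by $n$ sets of diameter at most $r$ yields a cover by $nN_0$ sets of diameter at most $r/2+2C_1\eb$. After $\lceil\log_2(1/\eb)\rceil$ steps, $Z$ is covered by $C\eb^{-d}$ sets of diameter at most $C\eb$, where $d=\log_2N_0$. It remains to classify the solutions by $\tilde u(-T)\in Z$ and to use the energy estimate on $[-T,T]$.

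In the stationary case, properness and the inverse function theorem show that each $\tilde u$ lies within $C\eb$ of one of the finitely many equilibria for $g$.
\end{proof}

We conclude with a generic form of strong unique continuation. As usual, a set is {\it residual} if it contains a dense $G_\delta$ set.

\begin{lemma}\label{Lem.uc}
Fix $\x_0\in\Omega$. For $g$ in a residual subset of $X$, the following holds. If $u_1,u_2\in\K_g$ and $u_1(t)-u_2(t)$ vanishes to infinite order at $\x_0$ for all $t$, then $u_1=u_2$.
\end{lemma}

\begin{proof}
By Proposition \ref{Prop.st}(b), the forces admitting such a pair with $\|u_1(0)-u_2(0)\|_H\ge1/n$ form a closed subset of $X$. Forces that are real analytic in $\Omega$ are dense in $X$: apply $\Pi$ to polynomials (trigonometric ones on the torus). So it suffices to check that $u(t)$ is analytic in $\Omega$ when $g$ is analytic and $u\in\K_g$.

This is classical, cf. \cite{Ma}, and we recall the reason. A local stream function $\psi(\tau,\x)$ is holomorphic, hence harmonic, in the complex time $\tau$. The vorticity equation therefore gives
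$$
\nu\Delta_\x^2\psi+\Delta_\tau^2\psi=\partial_\tau\Delta_\x\psi+(\nabla^\perp\psi,\nabla)\Delta_\x\psi-\curl g.
$$
This is an analytic elliptic system in four real variables for the real and imaginary parts of $\psi$. Smooth solutions of such systems are analytic \cite{Mo}.
\end{proof}

\section{Preliminaries II. The response to a concentrated force}\label{s2}

Rescaling $t$, $u$, $p$ and $g$, we may assume that $\nu=1/4$. We also put $\x_0=0$. Let $z=x+iy$, $\partial=\frac12(\partial_x-i\partial_y)$, $\db=\frac12(\partial_x+i\partial_y)$, and
$$
a:=-(u^1-iu^2),\qquad b:=\bar a,\qquad q:=2\partial a+a^2.
$$
Near the origin, $a=\partial\varphi$ and $b=-\db\varphi$, where $\varphi=-2i\psi$ is purely imaginary and $u=\nabla^\perp\psi$. The momentum and vorticity equations take the form
\begin{gather}
\Dt a=\db(\partial a+a^2)+\partial(ab+2p)-(g^1-ig^2),\label{2.mom}\\
\db^2q-\partial^2(b^2)-2\Dt\db a=i\curl g.\label{2.vor}
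\end{gather}

We first solve the linearized equations formally, as in the construction of a parametrix. Consider formal series $\xi=\sum\xi_{kl}\zeta^k\eta^l$, where the integers $k,l$ are bounded above and the coefficients are polynomials in $a$, $b$ and their space and time derivatives. The operators
$$
D:=\partial+\zeta,\qquad \Db:=\db+\eta
$$
commute and are invertible on such series. For instance, $D^{-1}=\sum_{j\ge0}(-\partial)^j\zeta^{-j-1}$. Define $\sigma$ by the linearization of \eqref{2.vor},
\begin{equation}\label{2.sigma}
\Db^2(D+a)D\sigma+D^2(b\Db\sigma)-\Dt D\Db\sigma=1.
\end{equation}
The operator on the left is $\zeta^2\eta^2$ plus terms containing $\zeta^k\eta^l$ with $k,l\le2$ and $k+l\le3$. So there is a unique solution, and it has the form $\sigma=\zeta^{-2}\eta^{-2}(1+\cdots)$, where the dots contain only nonpositive powers. Next, put
\begin{equation}\label{2.p}
2p^\sharp:=a\Db\sigma-bD\sigma-D^{-1}\Db(aD\sigma)+\Db^{-1}D(b\Db\sigma).
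\end{equation}
Applying $\Db^{-1}$ to \eqref{2.sigma}, we obtain the linearization of \eqref{2.mom}:
\begin{equation}\label{2.lin}
\Dt D\sigma=\Db(D+2a)D\sigma+D(bD\sigma-a\Db\sigma+2p^\sharp)-\eta^{-1}.
\end{equation}

In $\sigma$ and $p^\sharp$ only the powers $k,l\le-1$ occur. If $\zeta,\eta,\partial,\db,a,b$ are given weight one and $\Dt$ weight two, then $\sigma$ and $p^\sharp$ are homogeneous of weights $-4$ and $-2$. Hence the coefficients of $\zeta^k\eta^l$ involve at most $|k+l|$ derivatives of $u$. Finally, \eqref{2.sigma} is invariant under complex conjugation combined with the exchange of $\zeta$ and $\eta$. Therefore
\begin{equation}\label{2.real}
\overline{\sigma_{kl}}=\sigma_{lk},\qquad \overline{p^\sharp_{kl}}=-p^\sharp_{lk}.
\end{equation}

\begin{definition}
An {\it observable} is either the pressure $p=P(u)$ or a polynomial $M$ with rational coefficients in $a,\partial a,\partial^2a,\dots$. The {\it response} of $p$ is $p^\sharp$, and the response of a polynomial $M$ is
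$$
M^\sharp:=\sum_{j\ge0}\frac{\partial M}{\partial(\partial^ja)}\,D^{j+1}\sigma.
$$
The values of an observable and of its response at the point $(t,0)$ are denoted by $M(u;t)$ and $M^\sharp(u;t)$. The first is a complex number and the second is a formal series with complex coefficients.
\end{definition}

On polynomial observables, $M\mapsto M^\sharp$ obeys the Leibniz rule, and $(\partial M)^\sharp=DM^\sharp$.

We now realize the responses by actual forces. Let $\Lambda\subset\mathbb Z^2$ be a finite set, symmetric under $(k,l)\mapsto(l,k)$, and put
$$
\ell:=\max_\Lambda|k+l|,\quad \Theta:=\{\theta\in\C^\Lambda:\overline{\theta_{kl}}=-\theta_{lk}\},\quad \langle\xi,\theta\rangle:=\sum_\Lambda\xi_{kl}\theta_{kl}.
$$
Fix a real function $\beta\in C_0^\infty(\R^2)$ equal to one near the origin. For a large integer $m$ divisible by $6$, a large $\lambda$, and $\theta\in\Theta$ with $|\theta|\le\lambda^{-m}$, define
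$$
\Phi:=\beta(\lambda\x)\sum_\Lambda\theta_{kl}\frac{z^{k+m}\bar z^{l+m}}{(k+m)!\,(l+m)!},\qquad \Phi_{kl}:=\partial^{k+m}\db^{l+m}\Phi\quad(k,l\ge-m).
$$
These functions are supported in a small disc around the origin, and $\overline{\Phi_{kl}}=-\Phi_{lk}$. The value $\Phi_{kl}(0)$ is $\theta_{kl}$ for $(k,l)\in\Lambda$ and zero otherwise. By scaling,
\begin{equation}\label{2.size}
|\Phi_{kl}|\le C\lambda^{-m+\ell+k+l}.
\end{equation}
From now on, constants may depend on $m$ but not on $\lambda$, $\theta$ or the solution. The perturbation of the force is
$$
f_\theta:=\nabla^\perp\big(-\tfrac i2\Phi_{-1,-1}\big)\in X.
$$
It satisfies $f^1_\theta-if^2_\theta=\Phi_{0,-1}$, and so
\begin{equation}\label{2.f}
\|f_\theta\|_{C^{m-\ell}}\le C\lambda^{-1}.
\end{equation}

\begin{lemma}\label{Lem.dec}
Fix $g\in X$, the set $\Lambda$, an integer $N$ and finitely many observables. If $m$ is large enough and $\lambda\ge\lambda_0(m)$, then every $u\in\K_{g+f_\theta}$ has a decomposition $u=\tilde u+w$, commuting with time shifts, with the following properties. All norms are taken on $\R\times\bar\Omega$.

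{\rm(i)} $\tilde u$ solves \eqref{0.NS} and the boundary conditions with a force $g+e$, where $\|e\|_{C^1}\le\lambda^{-7m/5}$.

{\rm(ii)} $\|\tilde u\|_{C^{m/3}}\le C$ and $\|w\|_{C^N}\le\lambda^{-2m/3}$.

{\rm(iii)} For each of the given observables and all $t$,
$$
|M(u;t)-M(\tilde u;t)-\langle M^\sharp(u;t),\theta\rangle|\le\lambda^{-7m/5}.
$$
\end{lemma}

\begin{proof}
By \eqref{2.f} and Proposition \ref{Prop.st}(a), $u$ is uniformly bounded in $C^{m-\ell}$. For a finite sum $\xi$ with $k,l\ge-m$, put $\Op(\xi):=\sum\xi_{kl}\Phi_{kl}$. Then
$$
\partial\Op(\xi)=\Op(D\xi),\quad \db\Op(\xi)=\Op(\Db\xi),\quad \Op(\xi)|_{\x=0}=\langle\xi|_{\x=0},\theta\rangle.
$$
Let $\hat\sigma$ and $\hat p$ be the finite parts of $\sigma$ and $p^\sharp$, computed for $u$, that consist of the terms with $k+l\ge-m/2$. Set
$$
\chi:=\Op(\hat\sigma),\qquad r:=\Op(\hat p),\qquad w:=\nabla^\perp(\tfrac i2\chi),\qquad\tilde u:=u-w.
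$$
By \eqref{2.real}, $\chi$ is purely imaginary, while $r$ and $w$ are real. They are compactly supported in $\Omega$. The contributions of $w$ to $a$ and $b$ are $\partial\chi$ and $-\db\chi$. Derivatives of $w$ of order at most $m/3$ involve at most $m/2+m/3+1\le m-\ell$ derivatives of $u$. Thus \eqref{2.size} gives (ii), and more precisely $\|w\|_{C^j}\le C\lambda^{-m+\ell+j}$ for $j\le m/3$.

The pair $(\tilde u,p-r)$ solves \eqref{0.NS} with the force $g+e$, where
$$
e=\big[f_\theta-\Dt w-(u,\nabla)w-(w,\nabla)u-\nabla r+\nu\Delta w\big]+(w,\nabla)w.
$$
In complex notation, the bracket is, up to sign, $\Op$ of the discrepancy that arises in \eqref{2.lin} when $\sigma,p^\sharp$ are replaced by $\hat\sigma,\hat p$. This discrepancy is a finite sum of terms with $k+l\le-m/2+2$. Hence
$$
\|e\|_{C^1}\le C\lambda^{-3m/2+\ell+3}+C\lambda^{-2m+2\ell+4},
$$
which proves (i) for large $m$.

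At the origin, the contribution of $w$ to $\partial^ja$ is $\langle D^{j+1}\hat\sigma,\theta\rangle$. For fixed $j$ and large $m$ this equals $\langle D^{j+1}\sigma,\theta\rangle=O(\lambda^{-m})$. So for polynomial observables (iii) follows from Taylor's formula, with the error $O(\lambda^{-2m})$.

For the pressure, we have $r(t,0)=\langle p^\sharp(u;t),\theta\rangle$ and
$$
p-r=P(\tilde u)+\pi-\frac1{|\Omega|}\int_\Omega r\,d\x,
$$
where $\pi$ has zero mean and $\nabla\pi=(1-\Pi)e$. In particular, $|\pi|\le C\|e\|_{C^1}$. To estimate the integral, we integrate each of its terms by parts $j=m/2+k+l$ times:
$$
\int_\Omega p^\sharp_{kl}\Phi_{kl}\,d\x=(-1)^j\int_\Omega(\partial^jp^\sharp_{kl})\,\Phi_{k-j,l}\,d\x=O(\lambda^{-3m/2+\ell}).
$$
This proves (iii) for $p$ and finishes the proof of the lemma.
\end{proof}

\section{Main results}\label{s3}

We can now state the main theorem.

\begin{theorem}\label{Th.main}
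Let $\Omega$ be a smooth bounded domain or a flat torus, let $\nu>0$, and let $\x_0\in\Omega$ be arbitrary. Denote by $\mathcal G$ the set of forces $g\in H$ for which the single functional
$$
F_{\x_0}(u)=p|_{\x=\x_0}
$$
is separating, and hence asymptotically determining. Then $\mathcal G$ is a dense $G_\delta$ subset of $H$. Moreover, $\mathcal G\cap H^s$ is a dense $G_\delta$ subset of $H\cap H^s$ for every integer $s\ge1$, and $\mathcal G\cap X$ is a dense $G_\delta$ subset of $X$.
\end{theorem}

The analytic part of the proof is the next proposition. It says that, for a generic force, the relations satisfied by two trajectories can have only finitely many independent responses.

Let $K\ge0$ and consider triples $\y=(u_1,u_2,c)$ with $c=(c_1,\dots,c_K)\in\C^K$. Put $c_0:=1$. An {\it expression} $O=O(\y)$ is a finite sum of terms $\pm c_jM(u_i;t)$, where $0\le j\le K$, $i\in\{1,2\}$, $t$ is rational and $M$ is an observable. There are countably many expressions. The response $O^\sharp(\y)$ is obtained by replacing each $M$ by $M^\sharp$.

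\begin{proposition}\label{Prop.rank}
For $g$ in a residual subset of $X$, the following assertions hold.

{\rm(a)} For every $K$ and every $\y\in\K_g\times\K_g\times\C^K$, the responses $O^\sharp(\y)$ of all expressions with $O(\y)=0$ span a finite-dimensional space over $\C$.

{\rm(b)} If $u_1,u_2\in\K_g$ are equilibria and $p(u_1;0)=p(u_2;0)$, then $p^\sharp(u_1;0)=p^\sharp(u_2;0)$.
\end{proposition}

\begin{proof}
Fix integers $K$ and $R_0$. Choose $R_1\ge R_0$ such that $\|u(t)\|_{H^2}\le R_1-1$ whenever $u\in\K_g$ and $\|g\|_H\le R_0$. Let $d=d(R_1)$ be given by Lemma \ref{Lem.cover}, and fix an integer
\begin{equation}\label{3.n}
n>9(d+K).
\end{equation}
For a list $\vec O=(O_1,\dots,O_n)$ of expressions and a finite symmetric set $\Lambda$, consider the real linear map
$$
L_\y:\Theta\to\C^n,\qquad L_\y\theta:=\langle\vec O^\sharp(\y),\theta\rangle.
$$
Given an integer $R$, let $B$ be the set of $g\in X$ with $\|g\|_H\le R_0$ for which there is $\y\in\K_g\times\K_g\times\C^K$ such that
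\begin{equation}\label{3.bad}
|c|\le R,\quad\vec O(\y)=0,\quad\text{$L_\y$ has at least $n$ singular values $\ge1/R$}.
\end{equation}
There are countably many sets $B$, and they are closed by Proposition \ref{Prop.st}(b).

Every force violating (a) lies in one of them. Indeed, if $O_1^\sharp(\y),\dots,O_n^\sharp(\y)$ are linearly independent, then for a large $\Lambda$ the map $\theta\mapsto\langle\vec O^\sharp(\y),\theta\rangle$ sends $\C^\Lambda=\Theta+i\Theta$ onto $\C^n$. So its restriction to $\Theta$ has real rank at least $n$. It therefore suffices to prove that $B$ has empty interior.

Suppose that $g$ is an interior point of $B$. Choose $T$ and $N\ge3$ such that $\vec O(\y)$ and $L_\y$ are Lipschitz on bounded sets as functions of $c$ and of $u_1,u_2\in C^N([-T,T]\times\bar\Omega)$. Take $m$ large and then let $\lambda\to\infty$. By \eqref{2.f}, $g+f_\theta\in B$ for all $\theta$ in the ball $|\theta|\le\lambda^{-m}$. For each such $\theta$ choose a triple $\y_\theta$ satisfying \eqref{3.bad} for the force $g+f_\theta$. Let $\tilde\y_\theta$ be obtained from it by replacing $u_i$ with $\tilde u_i$. By Lemma \ref{Lem.dec}(iii),
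\begin{equation}\label{3.aff}
|\vec O(\tilde\y_\theta)+L_{\y_\theta}\theta|\le C\lambda^{-7m/5}.
\end{equation}

Apply Lemma \ref{Lem.cover} with $\eb=C\lambda^{-7m/5}$ to the family of all the functions $\tilde u$ given by Lemma \ref{Lem.dec}. Also divide the ball $|c|\le R$ into $C\eb^{-2K}$ pieces of diameter at most $\eb$. This splits the ball of parameters into at most
$$
C\eb^{-2(d+K)}\le C\lambda^{3m(d+K)}
$$
classes. Within one class, the corresponding functions $\tilde u_i$ differ by at most $C\eb$ in $L^2((-T,T)\times\Omega)$, and they are bounded in $H^{m/3}$ on this cylinder. By interpolation and the embedding $H^{N+2}\subset C^N$, they differ in $C^N$ by at most
$$
C\eb^{1-3(N+2)/m}\le C\lambda^{-4m/3}
$$
if $m$ is large. So for $\theta,\theta'$ in one class we have
$$
|\vec O(\tilde\y_\theta)-\vec O(\tilde\y_{\theta'})|\le C\lambda^{-4m/3},\qquad \|L_{\y_\theta}-L_{\y_{\theta'}}\|\le C\lambda^{-2m/3},
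$$
where the second bound also uses Lemma \ref{Lem.dec}(ii). Subtracting the two instances of \eqref{3.aff}, we find
$$
|L_{\y_{\theta'}}(\theta-\theta')|\le C\lambda^{-4m/3}.
$$
Fix $\theta'$. By \eqref{3.bad}, this inequality confines $n$ orthogonal coordinates of $\theta$ to intervals of length $C\lambda^{-4m/3}$. Thus each class lies in a set that occupies a fraction at most $C\lambda^{-mn/3}$ of the ball $|\theta|\le\lambda^{-m}$. Since the classes cover the ball,
$$
1\le C\lambda^{3m(d+K)-mn/3}.
$$
For large $\lambda$ this contradicts \eqref{3.n}, and (a) is proved.

For (b), we repeat the argument with $K=0$, $n=1$ and $O_1=p(u_1;0)-p(u_2;0)$, allowing only pairs of equilibria in the definition of $B$. By Proposition \ref{Prop.st}(d), the interior point $g$ can be taken regular. The functions $\tilde u$ are now independent of time, so Lemma \ref{Lem.cover} applies with $d=0$, and \eqref{3.n} holds again.
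\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.main}]
The complement of $\mathcal G$ is the union, over $n\in\mathbb N$, of the sets of forces admitting $u_1,u_2\in\K_g$ with
$$
p_1(\cdot,\x_0)\equiv p_2(\cdot,\x_0),\qquad \|u_1(0)-u_2(0)\|_H\ge1/n.
$$
These sets are closed in $H$ by Proposition \ref{Prop.st}(b). So $\mathcal G$ is a $G_\delta$ set in all the spaces considered. Since $X$ is a Baire space and is dense in each $H\cap H^s$, it is enough to show that $\mathcal G$ contains every $g\in X$ for which the conclusions of Lemma \ref{Lem.uc} and Proposition \ref{Prop.rank} hold. We fix such a $g$.

We shall use only the leading terms in $\eta$ of the responses. By \eqref{2.sigma}, $\sigma=\eta^{-2}\sigma_0+O(\eta^{-3})$, where
\begin{equation}\label{3.s0}
(D+a)D\sigma_0=1,\qquad\sigma_0=\zeta^{-2}+O(\zeta^{-3}).
\end{equation}
Since $q^\sharp=2(D+a)D\sigma$, equations \eqref{2.sigma} and \eqref{2.p} give
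\begin{align}
q^\sharp&=2\eta^{-2}+2\eta^{-3}\big(\Dt D\sigma_0-D^2(b\sigma_0)\big)+O(\eta^{-4}),\label{3.q}\\
2p^\sharp&=\eta^{-1}\big(a\sigma_0-D^{-1}(aD\sigma_0)\big)+O(\eta^{-2})\notag\\
&=\eta^{-1}\big((D+a)\sigma_0-\zeta^{-1}\big)+O(\eta^{-2}).\label{3.p}
\end{align}

For a fixed $t$, we associate with a smooth function $h$ the formal series $\sum_j(\partial^jh)(t,0)z^j/j!\in\C[[z]]$. This correspondence respects products and turns $\partial$ into $d/dz$, which we denote by a prime. For the rest of the proof, $a$, $b$, $q$ and the coefficients of $\sigma_0$ are understood as such series unless stated otherwise. Thus $D=d/dz+\zeta$ and $q=2a'+a^2$. We write $q_i(t)\in\C[[z]]$ for the series $q$ of a trajectory $u_i$ at time $t$. As usual, $A((\zeta^{-1}))$ denotes the Laurent series over $A$ with finitely many positive powers of $\zeta$.

The following observation converts finite dimensionality into vanishing.

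\begin{lemma}\label{Lem.alg}
Let $\xi\in\C[[z]]((\zeta^{-1}))$. If the series $(D^n\xi)|_{z=0}$, $n\ge0$, span a finite-dimensional space over $\C$, then $\xi=0$. Up to the factors $n!$, these series are the Taylor coefficients in $z$ of $e^{\zeta z}\xi$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Let $\xi=\sum\xi_{ij}z^i\zeta^{-j}\ne0$, and let $j_0$ be the least value of $i+j$ with $\xi_{ij}\ne0$. Then
$$
(D^n\xi)|_{z=0}=\zeta^{n-j_0}\sum_{i+j=j_0}\xi_{ij}\,n(n-1)\cdots(n-i+1)+O(\zeta^{n-j_0-1}).
$$
The sum is a nonzero polynomial in $n$. So for large $n$ these series have pairwise different degrees in $\zeta$, and are linearly independent.
\end{proof}

We show first that $q$ separates trajectories.

\begin{lemma}\label{Lem.q}
If $u_1,u_2\in\K_g$ and $q_1(t)=q_2(t)$ for all $t$, then $u_1=u_2$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Fix a rational $t$. The expressions $(\partial^nq)(u_1;t)-(\partial^nq)(u_2;t)$, $n\ge0$, all vanish. By \eqref{3.s0} and \eqref{3.q}, the coefficients of $\eta^{-3}$ in their responses are $(D^n\xi)|_{z=0}$, where
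$$
\xi=-2(b_1-b_2)+O(\zeta^{-1}).
$$
Proposition \ref{Prop.rank}(a) and Lemma \ref{Lem.alg} give $b_1=b_2$ in $\C[[z]]$. By conjugation, $a_1(0)=a_2(0)$. Since $a_1$ and $a_2$ solve the same Riccati equation $2a'+a^2=q$, they also coincide in $\C[[z]]$.

We return for a moment to actual functions and put $\phi=\varphi_1-\varphi_2$. Since $\phi$ is purely imaginary, we have shown that
\begin{equation}\label{3.goursat}
\partial^k\db^l\phi(t,0)=0\quad\text{if }\min(k,l)\le1\text{ and }k+l\ge1.
\end{equation}
This holds for rational $t$ and so, by continuity, for all $t$. The difference of the two equations \eqref{2.vor} reads
$$
2\partial^2\db^2\phi=2\Dt\partial\db\phi-\db^2\big((a_1+a_2)\partial\phi\big)-\partial^2\big((b_1+b_2)\db\phi\big).
$$
After differentiation, it expresses every $\partial^k\db^l\phi$ with $k,l\ge2$ linearly through spatial derivatives of $\phi$ of lower positive order and their time derivatives. By induction on $k+l$, \eqref{3.goursat} extends to all $k+l\ge1$ and all $t$. Lemma \ref{Lem.uc} now gives $u_1=u_2$.
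\end{proof}

The next lemma is the core of the argument. It shows that different values of $q$ produce independent responses of the pressure.

\begin{lemma}\label{Lem.ind}
Let $u_1,u_2\in\K_g$, and let $t_1,\dots,t_K$ be rational numbers such that, for every $j$,
\begin{equation}\label{3.tri}
q_1(t_j)\notin\{q_2(t_j)\}\cup\{q_1(t_l),\,q_2(t_l):l<j\}.
\end{equation}
Then the series $p^\sharp(u_1;t_j)-p^\sharp(u_2;t_j)$, $j=1,\dots,K$, are linearly independent.
\end{lemma}

\begin{proof}[Proof of the lemma]
Assume that there is a linear dependence with coefficients $c_1,\dots,c_K$. Discarding the last few times if necessary, we may assume that $c_K\ne0$. For any quantity $W$ depending on a trajectory and a time, put
$$
\mu(W):=\sum_{j=1}^Kc_j\big(W(u_1;t_j)-W(u_2;t_j)\big).
$$
Thus $\mu(p^\sharp)=0$.

{\it Step 1.} Define $E\in\C[[z]]$ by
\begin{equation}\label{3.E}
E'=aE-a(0),\qquad E(0)=1.
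\end{equation}
Its Taylor coefficients are observables. By \eqref{3.s0} and \eqref{3.E},
$$
D\big(E\,D\sigma_0+a(0)\sigma_0\big)=E\,(D+a)D\sigma_0=E.
$$
Applying $D^{-1}$ and setting $z=0$, we get
$$
(D+a)\sigma_0\big|_{z=0}=\sum_{n\ge0}(-1)^nE^{(n)}(0)\zeta^{-n-1}.
$$
In view of \eqref{3.p}, $\mu(p^\sharp)=0$ implies that $\mu(E^{(n)}(0))=0$ for all $n\ge1$. Since also $\mu(1)=0$, we conclude that $\mu(E)=0$.

{\it Step 2.} We compute the response of $E$. From \eqref{3.E} we have $E''=a'E+aE'$. One more differentiation gives
\begin{equation}\label{3.len}
E'''=qE'+\tfrac12q'E,
\end{equation}
which is the classical equation for products of solutions of $4Y''=qY$.

For a polynomial observable $M$, let $\delta M\in\C((\zeta^{-1}))$ be the coefficient of $\eta^{-2}$ in $M^\sharp(u;t)$. The operation $\delta$ obeys the Leibniz rule. We apply it coefficientwise to series in $z$ whose coefficients are observables, and then it commutes with $d/dz$. By \eqref{3.q}, $\delta(\partial^nq)=2\zeta^n$, that is,
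$$
\delta q=2e^{\zeta z}.
$$
Equation \eqref{3.len} is a collection of polynomial identities between observables, so we may apply $\delta$ to it:
\begin{equation}\label{3.dE}
(\delta E)'''-q(\delta E)'-\tfrac12q'\,\delta E=e^{\zeta z}(\zeta E+2E').
\end{equation}
A particular solution of \eqref{3.dE} is $e^{\zeta z}h$, where $h\in\C[[z]]((\zeta^{-1}))$ is found recursively from
$$
D^3h-qDh-\tfrac12q'h=\zeta E+2E'.
$$
Write $h=h_2\zeta^{-2}+h_3\zeta^{-3}+\cdots$. The first three equations are
$$
h_2=E,\qquad h_3+3h_2'=2E',\qquad h_4+3h_3'+3h_2''=qh_2.
$$
Hence
\begin{equation}\label{3.h}
h=E\zeta^{-2}-E'\zeta^{-3}+qE\,\zeta^{-4}+O(\zeta^{-5}).
\end{equation}
The difference $\delta E-e^{\zeta z}h$ solves \eqref{3.len}, whose coefficients do not involve $\zeta$. Therefore
\begin{equation}\label{3.split}
\delta E=e^{\zeta z}h+\sum_{i=1}^3\gamma_i(\zeta)Y_i(z),
\end{equation}
where $Y_1,Y_2,Y_3\in\C[[z]]$ form a basis of solutions of \eqref{3.len} and $\gamma_i\in\C((\zeta^{-1}))$.

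{\it Step 3.} We claim that
\begin{equation}\label{3.mom}
\mu(q^nE)=0\quad\text{for all }n\ge0.
\end{equation}
The case $n=0$ is Step 1. Suppose that \eqref{3.mom} holds for some $n$. The Taylor coefficients of $\mu(q^nE)$ are then expressions vanishing at $\y=(u_1,u_2,c)$. By Proposition \ref{Prop.rank}(a), the Taylor coefficients of $\mu(\delta(q^nE))$ span a finite-dimensional space. By \eqref{3.split},
$$
\mu\big(\delta(q^nE)\big)=e^{\zeta z}\mu\big(2nq^{n-1}E+q^nh\big)+\mu\Big(\sum_{i=1}^3\gamma_i\,q^nY_i\Big).
$$
The Taylor coefficients of the last term lie in the span of the $6K$ series $\gamma_i$ attached to the pairs $(u_1,t_j)$ and $(u_2,t_j)$. So Lemma \ref{Lem.alg} applies to the first term and yields
$$
\mu\big(2nq^{n-1}E+q^nh\big)=0.
$$
By \eqref{3.h}, the coefficient of $\zeta^{-4}$ in this identity is $\mu(q^{n+1}E)$. This proves \eqref{3.mom}.

{\it Step 4.} By \eqref{3.mom}, $\mu(Q(q)E)=0$ for every polynomial $Q$ with coefficients in $\C[[z]]$. Take
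$$
Q(q)=\big(q-q_2(t_K)\big)\prod_{l<K}\big(q-q_1(t_l)\big)\big(q-q_2(t_l)\big).
$$
Only one term of $\mu$ survives, and we obtain
$$
c_K\,Q(q_1(t_K))\,E(u_1;t_K)=0.
$$
All the factors are nonzero, by \eqref{3.tri} and because $E(0)=1$. Since $\C[[z]]$ has no zero divisors, this is a contradiction, and the lemma is proved.
\end{proof}

We can now finish the proof of the theorem. Assume that $u_1\ne u_2$ belong to $\K_g$ and that $p(u_1;t)=p(u_2;t)$ for all $t$.

Suppose first that both are equilibria. Then $q_1(0)\ne q_2(0)$ by Lemma \ref{Lem.q}. Lemma \ref{Lem.ind} with $K=1$ gives $p^\sharp(u_1;0)\ne p^\sharp(u_2;0)$, which contradicts Proposition \ref{Prop.rank}(b).

In the remaining case we may assume that $u_1$ is not an equilibrium. By Lemma \ref{Lem.q}, $q_1\not\equiv q_2$. The same lemma, applied to $u_1$ and its time shifts, shows that $q_1(t)$ is not constant in $t$. The coefficients of $q_1(t)$ and $q_2(t)$ are real analytic in $t$. Hence the set $\{t:q_1(t)=q_2(t)\}$ is discrete, and so is $\{t:q_1(t)=q_*\}$ for each $q_*\in\C[[z]]$. We can therefore choose, one after another, infinitely many rational times $t_1,t_2,\dots$ satisfying \eqref{3.tri}. The expressions $p(u_1;t_j)-p(u_2;t_j)$ all vanish, while their responses are linearly independent by Lemma \ref{Lem.ind}. This contradicts Proposition \ref{Prop.rank}(a). Thus $g\in\mathcal G$, and the theorem is proved.
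\end{proof}

Theorem \ref{Th.main} does not tell us whether a given force is good. If we keep the $2d_0$ pressure functionals of Theorem \ref{Th.old}, an explicit condition is available. It is open and dense in $X$.

\begin{theorem}\label{Th.expl}
Let $\Omega$ be a smooth bounded domain and let $g\in X$. Assume that there is a point $\x_*\in\partial\Omega$ at which both $\curl g$ and the curvature $\kappa$ of the boundary are nonzero. Then any two elements of $\K_g$ with the same pressure coincide. Consequently, the functionals $F_1(p),\dots,F_{2d_0}(p)$ of Theorem \ref{Th.old} are separating by themselves.
\end{theorem}

\begin{proof}
Let $p_1\equiv p_2$ and put $\omega=\curl(u_1-u_2)$. By Theorem \ref{Th.old}, it suffices to show that $\omega(t,\x_*)=0$ for all $t$. Suppose that $\omega(t_0,\x_*)\ne0$. We work in a neighbourhood of $(t_0,\x_*)$ in which $\kappa\omega\ne0$ on the boundary.

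Let $\psi$ and $\Psi$ be local stream functions of $u_1-u_2$ and $u_1+u_2$ that vanish, together with their gradients, on $\partial\Omega$. Let $s$ be the arc length along the boundary and $\varrho$ the distance to it. Put $n=\nabla\varrho$, and let $\tau$ be a unit vector orthogonal to $n$. The Laplacian of the pressure is twice the Hessian determinant of the stream function. So $\Delta p_1=\Delta p_2$ gives
\begin{equation}\label{3.MA}
\psi_{nn}\Psi_{\tau\tau}+\psi_{\tau\tau}\Psi_{nn}-2\psi_{n\tau}\Psi_{n\tau}=0,
\end{equation}
where the subscripts denote components of the Hessians.

Assume that $\Psi=\alpha(t,s)\varrho^j+O(\varrho^{j+1})$ for some $j\ge2$, which is true for $j=2$. Since $\varrho_{\tau\tau}=-\kappa+O(\varrho)$, we have
\begin{gather*}
\Psi_{nn}=j(j-1)\alpha\varrho^{j-2}+O(\varrho^{j-1}),\qquad \Psi_{\tau\tau}=-j\kappa\alpha\varrho^{j-1}+O(\varrho^j),\\
\Psi_{n\tau}=O(\varrho^{j-1}).
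\end{gather*}
The same formulas apply to $\psi$, with $j=2$ and with $\omega|_{\partial\Omega}/2$ in place of $\alpha$. The left-hand side of \eqref{3.MA} is therefore $-j^2\kappa\omega\alpha\varrho^{j-1}+O(\varrho^j)$, and so $\alpha=0$.

By induction, $u_1+u_2$ vanishes to infinite order on the boundary near $(t_0,\x_*)$. Now add the two vorticity equations:
$$
(\Dt-\nu\Delta)\curl(u_1+u_2)+\sum_{i=1}^2(u_i,\nabla)\curl u_i=2\curl g.
$$
The left-hand side vanishes at $(t_0,\x_*)$. Hence $\curl g(\x_*)=0$, contrary to the assumption.
\end{proof}

\section{Concluding remarks and open problems}\label{s4}

We end with some comments on the scope of the results.

\begin{remark}\label{Rem.gen}
A restriction on the force is unavoidable in Theorem \ref{Th.main}. On an elongated torus, the Kolmogorov force, which is invariant under translations in one direction, admits equilibria without this invariance when the viscosity is suitably chosen \cite{Yu}. The translates of such an equilibrium form a circle of equilibria. No continuous real function is injective on a circle, so no single functional is determining in this case.

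On the other hand, we do not claim that $\mathcal G$ contains every force with finitely many equilibria, which is the class of generic forces considered in \cite{KKZ,IKKZ}. We also do not know whether $\mathcal G$ is prevalent.
\end{remark}

\begin{remark}
The signal $t\mapsto p(t,\x_0)$ is analytic for $u\in\K_g$. So, for $g\in\mathcal G$, its record over an arbitrarily short time interval already identifies the complete trajectory. Our proof gives no quantitative stability for this reconstruction, and it would be interesting to have such an estimate.
\end{remark}

\begin{remark}
The force can also be chosen before the point. For fixed $g$, the set of $\x_0\in\Omega$ for which $F_{\x_0}$ is separating is a $G_\delta$ set, by Proposition \ref{Prop.st}(b). Applying Theorem \ref{Th.main} to a countable dense set of points, we see that for generic $g$ this set is dense in $\Omega$. It cannot be the whole of $\Omega$ if there are two equilibria, because the difference of their pressures has zero mean and so vanishes somewhere.
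\end{remark}

\begin{remark}
It remains open whether the full pressure field determines a complete trajectory for {\it every} force. By Theorems \ref{Th.main} and \ref{Th.expl}, the forces for which this fails form a meagre set. In a bounded domain, a smooth force of this kind must satisfy $\kappa\curl g=0$ on the whole boundary. For the forces not covered by our two theorems, Theorem \ref{Th.old} is still the best result we know in a smooth bounded domain.
\end{remark}

\end{document}
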